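\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xg}{X_{\gamma,\mu}}
\newcommand{\oB}{\overline{B}}
\newcommand{\atm}{\mathrm{atm}}
\newcommand{\ocn}{\mathrm{ocean}}
\newcommand{\ccor}{c_{\mathrm{cor}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ret}{Re}

\begin{document}

\title[A Short Proof for Hibler's Sea Ice Model]
{A Short Proof of Well-Posedness and Stability for Hibler's Sea Ice Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

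\begin{abstract}
Brandt, Disser, Haller-Dintelmann and Hieber proved that Hibler's regularized sea ice model is locally strongly well-posed in the $L_p$-$L_q$-setting, and globally so near constant equilibria. This article gives a shorter proof of both theorems. A determinant identity makes the stress operator elliptic in the sense of Legendre, one perturbation estimate gives the whole local theory, and one energy inequality replaces the spectral analysis. The only substantial result quoted is maximal regularity for linear parabolic boundary value problems.
\end{abstract}

\maketitle

\section{Introduction}

Seen from the scale of a climate model, the floes covering the polar oceans form a two-dimensional continuum which creeps under small loads and yields under large ones. Hibler \cite{Hib79} described this continuum in 1979 by a viscous-plastic momentum equation, coupled to balance laws for the thickness and the compactness of the ice.

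The first well-posedness theorems are due to Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH22} and, for another regularization, to Liu, Thomas and Titi \cite{LTT22}. The method of \cite{BDHH22} has since been carried over to hyperbolic balance laws by Brandt \cite{Bra25} and to landfast ice by Brandt and Mehlmann \cite{BM26}. For weaker notions of solution to the momentum equation we refer to \cite{DD25,DGH25}.

The proof in \cite{BDHH22} has two main parts. In the first, the coefficient tensor of the stress is computed, and its symmetries are used to prove strong ellipticity, then a finer positivity property at the boundary, and from this the Lopatinskii-Shapiro condition. Linear theory \cite{DHP03,DHP07} and quasilinear theory \cite{PS16} then give local solutions. In the second part, the spectrum of the linearization at an equilibrium and the manifold of nearby equilibria are determined, in order to apply the generalized principle of linearized stability \cite{PSZ09}. The recent article \cite{BM26} rests on the same general theorems.

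In this article we keep the linear theory and replace the rest by three observations.

First, the viscous stress is a multiple of the gradient of a convex function of $\nabla u$. Adding a multiple of the Hessian of the determinant to the coefficients leaves the differential operator unchanged, but makes the coefficients positive definite on \emph{all} $2\times 2$ matrices. The Lopatinskii-Shapiro condition is then an instance of the Lax-Milgram lemma.

Second, the estimate behind the contraction argument also compares a solution $v(t)$ with its dilation $v(\lambda t)$. This gives the regularity in time without the implicit function theorem, and without differentiability of the source terms.

Third, conservation of mass identifies the limit of an unforced solution in advance, and an energy inequality gives exponential convergence to it in $L_2$. Interpolation with the smoothing estimate of the local theorem closes the argument. No spectral information, manifold of equilibria or stability principle is needed.

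The individual devices have a history. The potential of the stress appears in \cite{DGH25}, and the Cauchy-Schwarz step in Lemma~\ref{lem:legendre} is that of \cite[Proposition~4.1]{BDHH22}. Correcting a quadratic form by a determinant goes back at least to Terpstra \cite{Ter39}, and it is classical that Dirichlet conditions complement strongly elliptic systems, see \cite{ADN64}. The contraction argument is the standard one of \cite{CL94,KPW10}, and dilation in time is Angenent's parameter trick \cite{Ang90}, used here with difference quotients. Upgrading $L_2$-decay by interpolation is also a familiar technique. For positive compactness, the weights in our energy are those with which \cite[Lemma~7.2]{BDHH22} tests the stationary problem. Our argument does not require the regularization parameter to be small, as \cite{BDHH22} does. We do not claim this as new, since \cite{BM26} requires smallness only for maximal tensile strength.

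The plan is the following. Section~\ref{sec:model} states the model and the two theorems. Section~\ref{sec:stress} puts the stress into Legendre form, and Section~\ref{sec:mr} deduces maximal regularity. The local theorem is proved in Section~\ref{sec:local} and the global one in Section~\ref{sec:global}.

\section{The Regularized Model and Main Results}\label{sec:model}

Let $\Omega\subset\R^2$ be a bounded domain with boundary of class $C^2$. The unknown $v=(u,h,a)$ consists of the velocity, the mean thickness and the compactness of the ice. We write $(\nabla u)_{ik}=\partial_k u_i$, $\eps=\frac12(\nabla u+\nabla u^T)$ and $u^\perp=n\times u=(-u_2,u_1)$. The ice strength and the regularized stress are
\begin{equation}\label{eq:sigma}
P=p^*h\exp(-c(1-a)),\qquad
\sigma_\delta=\frac{P}{2\sqrt{\delta+\triangle^2(\eps)}}\Bigl(\frac{2}{e^2}\,\eps+\Bigl(1-\frac1{e^2}\Bigr)\tr(\eps)I\Bigr)-\frac P2 I,
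\end{equation}
where $e$ is the aspect ratio of the yield ellipse and
\[
\triangle^2(\eps)=(\eps_{11}+\eps_{22})^2+e^{-2}\bigl((\eps_{11}-\eps_{22})^2+4\eps_{12}^2\bigr).
\]
With $\rho$ the density of the ice, the system reads
\begin{equation}\label{eq:cs}
\left\{\begin{aligned}
\rho h(\partial_t u+u\cdot\nabla u)&=\dv\sigma_\delta-\rho h\ccor u^\perp-\rho hg\nabla H+\tau_\atm+\tau_\ocn &&\text{in }\Omega,\\
\partial_t h+\dv(uh)&=S_h+d_h\Delta h&&\text{in }\Omega,\\
\partial_t a+\dv(ua)&=S_a+d_a\Delta a&&\text{in }\Omega,\\
u=0,\quad \partial_\nu h&=\partial_\nu a=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The drag and source terms are
\begin{gather*}
\tau_\atm=\rho_\atm C_\atm|U_\atm|R_\atm U_\atm,\qquad
\tau_\ocn=\rho_\ocn C_\ocn|U_\ocn-u|R_\ocn(U_\ocn-u),\\
S_h=f(h/a)\,a+(1-a)f(0),\qquad
S_a=\frac{\max\{f(0),0\}}{\kappa}(1-a)+\frac{a}{2h}\min\{S_h,0\}.
\end{gather*}
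Here $f\in C^1([0,\infty))$, $R_\atm$ and $R_\ocn$ are rotation matrices, and all scalar parameters, including $\delta$, are positive constants. We call the system \emph{unforced} if $\nabla H$, $\tau_\atm$, $\tau_\ocn$, $S_h$ and $S_a$ are replaced by zero, as in \cite[Section~7]{BDHH22}.

Throughout, $p,q\in(1,\infty)$ and $\mu$ satisfy
\begin{equation}\label{eq:pq}
\frac12+\frac1p+\frac1q<\mu\le1 ;
\end{equation}
in particular $q>2$. The data $\nabla H$ and $U_\atm,U_\ocn$ take values in $L_q(\Omega)^2$ and $L_{2q}(\Omega)^2$, respectively. They may be independent of time or, more generally, locally Lipschitz in $t\in[0,\infty)$. We set
\begin{gather*}
X_0=L_q(\Omega)^4,\qquad X_1=\{v\in H^2_q(\Omega)^4: u=0,\ \partial_\nu h=\partial_\nu a=0\text{ on }\partial\Omega\},\\
\Xg=(X_0,X_1)_{\mu-1/p,p},\qquad \|\cdot\|_\gamma=\|\cdot\|_{\Xg},
\end{gather*}
and balls are always taken in $\Xg$. Let $L_{p,\mu}$ be the space of functions $w$ with $t^{1-\mu}w\in L_p$, and $H^1_{p,\mu}$ the space of those with $w,w'\in L_{p,\mu}$. For $0<T<\infty$ put
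\[
\E_0(T)=L_{p,\mu}(0,T;X_0),\qquad \E_1(T)=H^1_{p,\mu}(0,T;X_0)\cap L_{p,\mu}(0,T;X_1),
\]
with $\|w\|_{\E_1(T)}=\|w'\|_{\E_0(T)}+\|w\|_{L_{p,\mu}(0,T;X_1)}$. The trace theorem \cite{PS04} and Sobolev's embedding \cite{Tri78}, together with \eqref{eq:pq}, give
\begin{equation}\label{eq:emb}
\E_1(T)\hookrightarrow C([0,T];\Xg),\qquad \Xg\hookrightarrow B^{2\mu-2/p}_{qp}(\Omega)^4\hookrightarrow C^1(\overline\Omega)^4 .
\end{equation}
Thus $\E_1(T)$ is equivalently normed by
\[
\tn{w}_T=\|w\|_{\E_1(T)}+\max_{0\le t\le T}\|w(t)\|_\gamma .
\]

Finally, let $V$ be any open subset of $\Xg$ whose elements satisfy $h>0$ and $a>0$ on $\overline\Omega$. For the unforced system we only require $h>0$. A \emph{solution} on $[0,T]$ is a function $v\in\E_1(T)$ with values in $V$ that satisfies \eqref{eq:cs}. A solution on $[0,T)$ is one on $[0,T']$ for every $T'<T$.

\begin{theorem}[Local well-posedness]\label{thm:local}
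Let $\delta>0$, assume \eqref{eq:pq} and let $v_0\in V$.

a) There are $\tau,r,C>0$ with $\oB(v_0,r)\subset V$ such that, for every $v_1\in\oB(v_0,r)$, system \eqref{eq:cs} has a unique solution
\[
v=v(\cdot,v_1)\in\E_1(\tau)\cap C([0,\tau];V)
\]
with initial value $v_1$. Moreover $t\partial_tv\in\E_1(\tau)$, and for $v_1,v_2\in\oB(v_0,r)$
\begin{equation}\label{eq:main}
\tn{v(\cdot,v_1)-v(\cdot,v_2)}_\tau\le C\|v_1-v_2\|_\gamma,\qquad \|t\partial_tv\|_{\E_1(\tau)}\le C .
\end{equation}
In particular, $v\in C^1([b,\tau];X_{\gamma,1})\cap C^{1-1/p}([b,\tau];X_1)$ for each $b\in(0,\tau)$, with norm bounded independently of $v_1$.

b) The solution starting at $v_0$ has a maximal interval of existence $[0,t_+)$, and one of the following holds:
\begin{itemize}
\item[i)] $t_+=\infty$,
\item[ii)] $\dist_{\Xg}(v(t),\partial V)\to0$ as $t\to t_+$,
\item[iii)] $v(t)$ has no limit in $\Xg$ as $t\to t_+$.
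\end{itemize}
\end{theorem}

\begin{remarks}{\rm
a) Theorem~\ref{thm:local} contains \cite[Theorem~2.1]{BDHH22}. There $V$ is an open set on which $h\ge\kappa$ and $0\le a\le1$. Such a set is admissible here: by openness a small constant may be subtracted from $a$, so $a>0$ on $\overline\Omega$. The regularity of the data is left implicit in \cite{BDHH22}, where the equation is treated as autonomous.

b) The usual proof of $t\partial_tv\in\E_1(\tau)$ needs nonlinearities of class $C^1$, while $S_a$ is in general only locally Lipschitz. The proof below covers this case.}
\end{remarks}

The second result contains \cite[Theorem~2.3]{BDHH22}. A bar over a function denotes its mean value on $\Omega$.

\begin{theorem}[Global existence near equilibria]\label{thm:global}
Let $\delta>0$, assume \eqref{eq:pq}, and let $v_*=(0,h_*,a_*)$ with constants $h_*>0$ and $a_*\ge0$. There are $r_*,C,\omega,\alpha>0$ such that, for every $v_0=(u_0,h_0,a_0)\in\Xg$ with $\|v_0-v_*\|_\gamma<r_*$, the solution of the unforced system with initial value $v_0$ exists on $[0,\infty)$ and satisfies
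\begin{equation}\label{eq:decay}
\|v(t)-v_\infty\|_\gamma\le C\exp(-\omega t)\,\|v_0-v_*\|_\gamma^{\alpha},\qquad v_\infty=(0,\bar h_0,\bar a_0).
\end{equation}
Here $v_\infty$ is an equilibrium with $\|v_\infty-v_*\|_\gamma\le C\|v_0-v_*\|_\gamma$. In particular, $v_*$ is stable in $\Xg$.
\end{theorem}

\section{The ice stress viewed as an operator of Legendre type}\label{sec:stress}

In this section we choose convenient coefficients for $\dv\sigma_\delta$. For $d\in\R^{2\times2}$, with Euclidean norm $|d|$, consider the nonnegative quadratic form
\begin{equation}\label{eq:Q}
Q(d):=\triangle^2\bigl(\tfrac12(d+d^T)\bigr)=(\tr d)^2+e^{-2}\bigl(|d|^2-2\det d\bigr),
\end{equation}
and let $W(d):=\sqrt{\delta+Q(d)}$. The gradient of $Q/2$ is $\tr(d)I+e^{-2}(d+d^T-\tr(d)I)$, so \eqref{eq:sigma} says that
\begin{equation}\label{eq:pot}
\sigma_\delta=\frac P2\bigl(W'(\nabla u)-I\bigr).
\end{equation}
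For $i,j,k,l\in\{1,2\}$ define the smooth functions
\[
b_{ij}^{kl}(d):=\frac{\partial^2W}{\partial d_{ik}\,\partial d_{jl}}(d)+\theta(d)\,(j-i)(l-k),\qquad \theta(d):=\frac{\delta}{e^2W(d)^3}.
\]
The tensor $(j-i)(l-k)$ is the Hessian of the determinant, that is, $\sum(j-i)(l-k)z_{ik}z_{jl}=2\det z$. Note that $b_{ij}^{kl}=b_{ji}^{lk}$.

\begin{lemma}\label{lem:legendre}
For $u\in H^2_q(\Omega)^2$ and $d,z\in\R^{2\times2}$,
\[
\bigl(\dv W'(\nabla u)\bigr)_i=\sum_{j,k,l}b_{ij}^{kl}(\nabla u)\,\partial_k\partial_lu_j
\qquad\text{and}\qquad
\sum_{i,j,k,l}b_{ij}^{kl}(d)z_{ik}z_{jl}\ge\theta(d)|z|^2 .
\]
\end{lemma}

\begin{proof}
The identity is the chain rule, since $\sum_{k,l}(l-k)\partial_k\partial_lu_j=0$. Let $Q(d,z)$ be the symmetric bilinear form of $Q$. The Cauchy-Schwarz inequality $Q(d,z)^2\le Q(d)Q(z)$ and \eqref{eq:Q} give
\[
W''(d)[z,z]=\frac{Q(z)}{W(d)}-\frac{Q(d,z)^2}{W(d)^3}\ge\frac{\delta\,Q(z)}{W(d)^3}\ge\theta(d)\bigl(|z|^2-2\det z\bigr).
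\]
Now add $2\theta(d)\det z$ to both sides.
\end{proof}

We divide the momentum equation by $\rho h$ and move all terms of order at most one to the right. Then \eqref{eq:cs} becomes
\begin{equation}\label{eq:qle}
v'+A(v)v=F(t,v),
\end{equation}
where $A(v)\in\mathcal L(X_1,X_0)$ is the block diagonal operator
\[
A(v)=\operatorname{diag}\Bigl(-\frac{P}{2\rho h}\sum_{k,l}b^{kl}(\nabla u)\partial_k\partial_l,\ -d_h\Delta,\ -d_a\Delta\Bigr),\qquad b^{kl}=(b^{kl}_{ij})_{i,j},
\]
and
\[
F(t,v)=\begin{pmatrix}
\frac1{2\rho h}\bigl(W'(\nabla u)-I\bigr)\nabla P-u\cdot\nabla u-\ccor u^\perp-g\nabla H+\frac1{\rho h}(\tau_\atm+\tau_\ocn)\\[1mm]
S_h-\dv(uh)\\[1mm]
S_a-\dv(ua)
\end{pmatrix}.
\]

\section{The frozen operator: Maximal Regularity}\label{sec:mr}

We quote the following theorem of Denk, Hieber and Pr\"uss, see \cite[Theorem~8.2]{DHP03} and \cite{DHP07}. The time weights are due to Pr\"uss and Simonett \cite{PS04}; see also \cite[Section~6.3]{PS16}.

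\begin{theorem}\label{thm:dhp}
Let $\mathcal B=-\sum_{k,l}B^{kl}(x)\partial_k\partial_l$ with $B^{kl}\in C(\overline\Omega;\R^{N\times N})$. Let $D$ consist of the functions in $H^2_q(\Omega)^N$ with zero Dirichlet (respectively, Neumann) data. Assume:
\begin{itemize}
\item[(E)] For $x\in\overline\Omega$ and $\xi\in\R^2\setminus\{0\}$, the eigenvalues of $\sum_{k,l}B^{kl}(x)\xi_k\xi_l$ have positive real part.
\item[(LS)] Let $x\in\partial\Omega$ have inner unit normal $\nu$, let $\xi\in\R^2$ be orthogonal to $\nu$, and let $\Ret\lambda\ge0$, $(\lambda,\xi)\ne0$. For each $w_0\in\C^N$, the equation
\begin{equation}\label{eq:ode}
\lambda w-\sum_{k,l}B^{kl}(x)(\mathrm i\xi_k+\nu_k\partial_y)(\mathrm i\xi_l+\nu_l\partial_y)w=0,\qquad y>0,
\end{equation}
has exactly one solution with $w(y)\to0$ as $y\to\infty$ and $w(0)=w_0$ (respectively, $w'(0)=w_0$).
\end{itemize}
Then, for $0<T<\infty$, the map $w\mapsto(w'+\mathcal Bw,\,w(0))$ is an isomorphism
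\[
H^1_{p,\mu}(0,T;L_q)\cap L_{p,\mu}(0,T;D)\to L_{p,\mu}(0,T;L_q)\times(L_q,D)_{\mu-1/p,p},
\]
where $L_q=L_q(\Omega)^N$.
\end{theorem}

\begin{proposition}\label{prop:mr}
Let $v_0\in V$ and $A_0=A(v_0)$. There is $M\ge1$ such that, for all $T\in(0,1]$, the map $w\mapsto(w'+A_0w,w(0))$ is a bijection from $\E_1(T)$ onto $\E_0(T)\times\Xg$, and
\begin{equation}\label{eq:mr}
\tn{w}_T\le M\bigl(\|w'+A_0w\|_{\E_0(T)}+\|w(0)\|_\gamma\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We check (E) and (LS) for each diagonal block. For $-d_h\Delta$, (E) is clear, and the decaying solutions of \eqref{eq:ode} are the multiples of $\exp(-y\sqrt{|\xi|^2+\lambda/d_h})$, whose derivative at $0$ is nonzero. The same holds for $-d_a\Delta$.

The coefficients $B^{kl}$ of the first block are continuous by \eqref{eq:emb}. Fix $x$. By Lemma~\ref{lem:legendre} and the symmetry of the coefficients,
\[
\langle z,\zeta\rangle:=\sum_{i,j,k,l}B^{kl}_{ij}(x)\,z_{jl}\,\overline{\zeta_{ik}}
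\]
is a Hermitian form on $\C^{2\times2}$ with $\langle z,z\rangle\ge\theta_0|z|^2$ for some $\theta_0>0$. Taking $z=\eta\otimes\xi$ with $\eta\in\C^2$ gives (E).

By (E), the coefficient of $w''$ in \eqref{eq:ode} is invertible. Hence all solutions are exponential polynomials, and they tend to zero if and only if they lie in $H^1_2(\R_+;\C^2)$. Put $\mathcal Dw=\mathrm iw\otimes\xi+w'\otimes\nu$, so that $|\mathcal Dw|^2=|\xi|^2|w|^2+|w'|^2$. The weak form of \eqref{eq:ode} is
\[
\mathfrak a(w,\varphi):=\int_0^\infty\bigl(\lambda\,w\cdot\overline\varphi+\langle\mathcal Dw,\mathcal D\varphi\rangle\bigr)\,dy=0
\quad\text{for all }\varphi\in H^1_2(\R_+;\C^2)\text{ with }\varphi(0)=0.
\]
Since $\Ret\lambda\ge0$,
\[
\sqrt2\,|\mathfrak a(w,w)|\ge\bigl(|\lambda|+\theta_0|\xi|^2\bigr)\|w\|_2^2+\theta_0\|w'\|_2^2 .
\]
The Lax-Milgram lemma therefore gives exactly one solution in $H^1_2$ for each value of $w(0)$. This is (LS).

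Theorem~\ref{thm:dhp} and \eqref{eq:emb} now give the assertion for each fixed $T$. Extending the right-hand side by zero to $(0,1)$ shows that the constant for $T=1$ serves for all $T\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

\begin{lemma}\label{lem:lip}
Let $v_0\in V$ and $T_0\ge1$. There are a closed ball $K_0\subset V$ centered at $v_0$ and $L\ge1$ such that, for $v,w\in K_0$ and $s,t\in[0,T_0]$,
\begin{gather*}
\|A(v)-A(w)\|_{\mathcal L(X_1,X_0)}\le L\|v-w\|_\gamma,\qquad \|F(t,v)\|_{X_0}\le L,\\
\|F(t,v)-F(s,w)\|_{X_0}\le L\bigl(|t-s|+\|v-w\|_\gamma\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
If $K_0$ is small, \eqref{eq:emb} confines the values $(v(x),\nabla v(x))$, for $v\in K_0$ and $x\in\overline\Omega$, to a compact set on which $h>0$, and also $a>0$ unless the system is unforced. The coefficients of $A$, the factor $1/h$ and all terms of $F$ that do not contain the data are Lipschitz functions on this set. They therefore define Lipschitz maps from $K_0$ to $L_\infty$. The term $g\nabla H$ is covered by the assumption on the data. For the drag terms, use $\bigl||y|y-|z|z\bigr|\le(|y|+|z|)|y-z|$ and H\"older's inequality.
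\end{proof}

\emph{Step 1: A perturbation estimate.}
Take $A_0,M$ from Proposition~\ref{prop:mr} and $K_0,L$ from Lemma~\ref{lem:lip}. Choose $0<R\le1/(8LM)$ with $\oB(v_0,R)\subset K_0$. Let $z\in\E_1(1)$ solve $z'+A_0z=0$, $z(0)=v_0$, and choose $\tau\in(0,1]$ so small that
\begin{equation}\label{eq:tau}
\|1\|_{L_{p,\mu}(0,\tau)}\le R^2,\qquad \|z\|_{\E_1(\tau)}+\max_{0\le t\le\tau}\|z(t)-v_0\|_\gamma\le R/2 .
\end{equation}
For $T\le\tau$ let $\mathcal K_T$ be the set of $v\in\E_1(T)$ with values in $\oB(v_0,R)$, and let $\Sigma_T=\{w\in\mathcal K_T:\|w\|_{\E_1(T)}\le R\}$. Put $G(v)=(A_0-A(v))v+F(\cdot,v)$, so that
\[
G(v)-G(w)=(A_0-A(v))(v-w)+(A(w)-A(v))w+F(\cdot,v)-F(\cdot,w).
\]
For $v\in\mathcal K_T$ and $w\in\Sigma_T$, Lemma~\ref{lem:lip} yields
\begin{equation}\label{eq:G}
\begin{aligned}
\|G(w)\|_{\E_0(T)}&\le2LR^2\le\frac R{4M},\\
\|G(v)-G(w)\|_{\E_0(T)}&\le L(2R+R^2)\tn{v-w}_T\le\frac1{2M}\tn{v-w}_T .
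\end{aligned}
\end{equation}
Let $N(v)=v'+A(v)v-F(\cdot,v)=v'+A_0v-G(v)$ be the residual of $v$ in \eqref{eq:qle}. Applying \eqref{eq:mr} to $v-w$ and absorbing the term $G(v)-G(w)$, we obtain
\begin{equation}\label{eq:key}
\tn{v-w}_T\le2M\bigl(\|N(v)-N(w)\|_{\E_0(T)}+\|v(0)-w(0)\|_\gamma\bigr),\qquad v\in\mathcal K_T,\ w\in\Sigma_T .
\end{equation}

\smallskip
\emph{Step 2: Existence and Lipschitz dependence.}
Let $r=R/(4M)$ and $v_1\in\oB(v_0,r)$. The set $\Sigma_\tau$ is closed and contains $z$. For $w\in\Sigma_\tau$ let $\Phi(w)$ be the solution $v$ of $v'+A_0v=G(w)$, $v(0)=v_1$. By \eqref{eq:mr} and \eqref{eq:G},
\[
\tn{\Phi(w)-z}_\tau\le R/4+Mr=R/2,
\]
so $\Phi(w)\in\Sigma_\tau$ by \eqref{eq:tau}. The same two estimates show that $\Phi$ is a contraction with constant $1/2$. Its fixed point is a solution $v(\cdot,v_1)\in\Sigma_\tau$, and \eqref{eq:key} gives the first inequality in \eqref{eq:main}. Since $F$ entered only through $L$, the same $\tau$ and $r$ work for every initial time in $[0,T_0-1]$.

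\smallskip
\emph{Step 3: Uniqueness.}
Let $v,w$ be solutions on $[0,T]$ with $v(0)=w(0)$, and let $[0,s]$ be the largest interval on which they agree. If $s<T$, then $v(s+\cdot)$ and $w(s+\cdot)$ are solutions for the shifted data. Carry out Step~1 for these data, with center $v(s)$. Both translates belong to $\Sigma_{T'}$ for small $T'>0$, so they agree on $[0,T']$ by \eqref{eq:key}. This contradicts the choice of $s$.

\smallskip
\emph{Step 4: Regularity in time.}
Let $v=v(\cdot,v_1)$ and $v_\lambda(t)=v(\lambda t)$ for $\frac12\le\lambda<1$. Then $v_\lambda\in\mathcal K_\tau$, and \eqref{eq:qle} at time $\lambda t$ gives
\[
N(v_\lambda)(t)=(\lambda-1)v'(\lambda t)+F(\lambda t,v_\lambda(t))-F(t,v_\lambda(t)).
\]
We have $\|v'(\lambda\,\cdot)\|_{\E_0(\tau)}\le\lambda^{\mu-1-1/p}R\le2R$. Hence $\|N(v_\lambda)\|_{\E_0(\tau)}\le(1-\lambda)(2R+LR^2)\le3R(1-\lambda)$, and \eqref{eq:key}, applied to the pair $(v_\lambda,v)$, gives
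\[
\Bigl\|\frac{v-v_\lambda}{1-\lambda}\Bigr\|_{\E_1(\tau)}\le6MR .
\]
As $\lambda\to1$, these quotients converge to $tv'(t)$ in $X_0$ for almost every $t$. Since $\E_1(\tau)$ is reflexive, $tv'\in\E_1(\tau)$, with norm at most $6MR$. For $b\in(0,\tau)$ it follows that
\[
v'\in H^1_p(b,\tau;X_0)\cap L_p(b,\tau;X_1)\hookrightarrow C([b,\tau];X_{\gamma,1}),\qquad v\in H^1_p(b,\tau;X_1)\hookrightarrow C^{1-1/p}([b,\tau];X_1),
\]
with bounds independent of $v_1$. This proves a).

\smallskip
\emph{Step 5: Continuation.}
Let $t_+$ be the supremum of all $T$ for which a solution starting at $v_0$ exists on $[0,T]$. By Step~3 these solutions define a solution $v$ on $[0,t_+)$. Suppose that $s<t_+$ and that the solution starting from $v(s)$ at time $s$ exists on $[s,s+\tau]$. By Step~3 it agrees with $v$ wherever both are defined. The two overlap on an interval to the right of $s$, so they combine to an element of $\E_1(s+\tau)$. Hence
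\begin{equation}\label{eq:cont}
t_+\ge s+\tau .
\end{equation}
Now assume that i) and iii) fail, and let $v_+=\lim_{t\to t_+}v(t)$. If $v_+\in V$, take $\tau$ and $r$ from Step~2 with center $v_+$ and $T_0=t_++1$. Then \eqref{eq:cont} holds for all $s<t_+$ close to $t_+$, which is impossible. So $v_+\in\partial V$, and ii) holds. \qed

\section{Proof of Theorem~\ref{thm:global}}\label{sec:global}

In this section the system is unforced, so every constant state $(0,h,a)$ with $h>0$ is an equilibrium. Integrating the balance laws over $\Omega$ shows that $\bar h$ and $\bar a$ are constant in time. Thus $v_\infty=(0,\bar h,\bar a)$ is fixed along each solution, and \eqref{eq:emb} gives $\|v_\infty-v_*\|_\gamma\le C\|v(0)-v_*\|_\gamma$.

\begin{lemma}\label{lem:energy}
There are an open ball $V$ centered at $v_*$, on which $h\ge h_*/2$, and $C,\omega_0>0$ such that every solution with values in $V$ satisfies
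\[
\|v(t)-v_\infty\|_2\le C\exp(-\omega_0t)\,\|v(0)-v_\infty\|_2 .
\]
\end{lemma}

\begin{proof}
Start with a ball $V$ on which $h\ge h_*/2$. On it, $P/W(\nabla u)$ is bounded below by a positive constant. Since $u$ vanishes on $\partial\Omega$, we have $\int_\Omega\det\nabla u\,dx=0$. So \eqref{eq:Q} and Poincar\'e's inequality provide $\beta>0$ with
\begin{equation}\label{eq:diss}
\int_\Omega\frac{P\,Q(\nabla u)}{2W(\nabla u)}\,dx\ge\beta\|u\|_2^2\qquad\text{on }V.
\end{equation}
For constants $k_h,k_a>0$ to be chosen, put
\[
E=\frac12\int_\Omega\bigl(\rho h|u|^2+k_h(h-\bar h)^2+k_a(a-\bar a)^2\bigr)\,dx .
\]
On $V$, $E$ is comparable to $\|v-v_\infty\|_2^2$. It is absolutely continuous in time, because $v\in W^{1,1}(0,T;X_0)$ and $v$ is bounded in $C^1(\overline\Omega)^4$.

Multiply the momentum equation by $u$, and use \eqref{eq:pot} together with $W'(d):d=Q(d)/W(d)$. The Coriolis term drops out and
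\[
\frac{d}{dt}\int_\Omega\frac{\rho h}2|u|^2\,dx=\frac\rho2\int_\Omega\bigl(\partial_th+\dv(uh)\bigr)|u|^2\,dx-\int_\Omega\frac{P\,Q(\nabla u)}{2W(\nabla u)}\,dx-\frac12\int_\Omega u\cdot\nabla P\,dx .
\]
The first term on the right is $\frac{\rho d_h}2\int_\Omega|u|^2\Delta h\,dx=-\rho d_h\int_\Omega u\cdot(\nabla u\,\nabla h)\,dx$. Moreover,
\[
\frac12\frac d{dt}\int_\Omega(h-\bar h)^2\,dx=\int_\Omega hu\cdot\nabla h\,dx-d_h\|\nabla h\|_2^2,
\]
and likewise for $a$. Adding these identities and using \eqref{eq:diss}, we find
\begin{equation}\label{eq:E}
E'\le-\beta\|u\|_2^2-k_hd_h\|\nabla h\|_2^2-k_ad_a\|\nabla a\|_2^2+\int_\Omega u\cdot(\phi_h\nabla h+\phi_a\nabla a)\,dx,
\end{equation}
where
\[
\phi_h=\bigl(k_hh-\tfrac12\partial_hP\bigr)I-\rho d_h\nabla u,\qquad \phi_a=k_aa-\tfrac12\partial_aP .
\]
We choose the weights so that
\begin{equation}\label{eq:phi}
\|\phi_h\|_\infty^2<\tfrac12\beta k_hd_h,\qquad\|\phi_a\|_\infty^2<\tfrac12\beta k_ad_a
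\end{equation}
holds at $v=v_*$. The choice $k_h=\partial_hP(h_*,a_*)/(2h_*)$ makes $\phi_h$ vanish there. If $a_*>0$, the choice $k_a=\partial_aP(h_*,a_*)/(2a_*)$ does the same for $\phi_a$. If $a_*=0$, the value of $\phi_a$ at $v_*$ does not depend on $k_a$, and we take $k_a$ large. By \eqref{eq:emb}, after shrinking $V$, \eqref{eq:phi} holds on all of $V$.

By Young's inequality, the integral in \eqref{eq:E} is then at most
\[
\tfrac12\bigl(\beta\|u\|_2^2+k_hd_h\|\nabla h\|_2^2+k_ad_a\|\nabla a\|_2^2\bigr).
\]
Poincar\'e's inequality for $h-\bar h$ and $a-\bar a$ gives $E'\le-2\omega_0E$ for some $\omega_0>0$, and the assertion follows.
\end{proof}

To pass from $L_2$ to $\Xg$, we combine the interpolation inequality $\|w\|_\gamma\le C\|w\|_{X_0}^{1-\mu+1/p}\|w\|_{X_1}^{\mu-1/p}$ with $\|w\|_q\le\|w\|_2^{2/q}\|w\|_\infty^{1-2/q}$ and $X_1\hookrightarrow L_\infty(\Omega)^4$. This yields
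\begin{equation}\label{eq:interp}
\|w\|_\gamma\le C\|w\|_2^{\alpha}\|w\|_{X_1}^{1-\alpha},\qquad w\in X_1,\qquad\alpha=\frac2q\Bigl(1-\mu+\frac1p\Bigr)\in(0,1).
\end{equation}

Apply Theorem~\ref{thm:local} with center $v_*$ and the ball $V$ of Lemma~\ref{lem:energy}. We obtain $\tau,r\in(0,1]$ such that every solution starting in $\oB(v_*,r)$ exists in $V$ up to time $\tau$, and its value at time $\tau$ is bounded in $X_1$ by a fixed constant. Let $\varrho=\|v_0-v_*\|_\gamma<r$, let $v$ be the maximal solution in $V$ starting at $v_0$, and put
\[
T=\sup\bigl\{t<t_+: v([0,t])\subset\oB(v_*,r)\bigr\}>0 .
\]
The constants below are independent of $v_0$ and $T$.

Restarting the solution at each $s<T$ and using \eqref{eq:cont}, we see that $t_+\ge T+\tau$ and that $\|v(t)\|_{X_1}\le C$ for $\tau\le t<T+\tau$. For these $t$, Lemma~\ref{lem:energy} and \eqref{eq:interp} give
\[
\|v(t)-v_\infty\|_\gamma\le C\exp(-\alpha\omega_0t)\,\varrho^{\alpha}.
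\]
For $t\le\tau$ this bound holds as well, since \eqref{eq:main} with $v_2=v_*$ gives $\|v(t)-v_*\|_\gamma\le C\varrho$. Thus \eqref{eq:decay} holds on $[0,T+\tau)$ with $\omega=\alpha\omega_0$, and on this interval $\|v(t)-v_*\|_\gamma\le C_1\varrho^\alpha$ for some constant $C_1$.

Choose $r_*\in(0,r]$ with $C_1r_*^\alpha\le r$. If $\varrho<r_*$, then $v$ stays in $\oB(v_*,r)$ on $[0,T+\tau)$. By the definition of $T$, this is possible only if $T=\infty$. Hence $v$ is global and \eqref{eq:decay} holds for all $t\ge0$. By Step~3 of Section~\ref{sec:local}, it is the only solution with $h>0$ and initial value $v_0$. \qed

\end{document}
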